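# Sharp conditions for uniqueness of entire solutions of $-\Delta_p u+|u|^{q-1}u=h$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $q>p-1>0$. We study uniqueness in $\mathbb R^N$ with no condition on the solution at infinity. Uniqueness holds for every $h\in L^1_{loc}$ if and only if $p\le 2$ and $q\ge1$. In the other cases it holds under a one-sided growth bound on $h$, and we find the optimal growth: $|x|^{2p/(p-2)}$ for $p>2$, with an exact integral criterion, and $|x|^{pq/(1-q)}$ for $q<1$. The uniqueness results hold for local renormalized solutions, and the counterexamples are weak solutions.

## 1. Introduction

Let $N\ge2$, $p>1$ and $q>p-1$. Put $g(t)=|t|^{q-1}t$ and $A(\xi)=|\xi|^{p-2}\xi$. We consider
$$-\Delta_pu+g(u)=h\quad\text{in }\mathbb R^N,\qquad h\in L^1_{loc}(\mathbb R^N).\tag{1}$$
A *weak solution* is a distributional solution in $W^{1,p}_{loc}\cap L^q_{loc}$.

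### Known results

For $p=2$, Brezis [3] proved existence and uniqueness for every $h$. Boccardo, Gallouët and Vázquez [2] proved existence for $p>2-1/N$. Bidaut-Véron [1] proved existence of local entropy (renormalized) solutions for $1<p<N$. These solutions need not lie in $W^{1,p}_{loc}$.

D'Ambrosio and Mitidieri [6] proved uniqueness of *weak* solutions for $1<p<2$ and $q>1$. For $p>2$ they obtained partial results. These give uniqueness:

- if $h\in L^\infty$ and $p<2N/(N-1)$;
- under further restrictions, if the $L^{1+1/q}$ means of $h$ on $B_R$ are $O(R^\sigma)$ with $\sigma<\frac q{q+1}\big(\frac p{p-2}-N\big)$;
- among solutions with restricted gradient growth, such as $|\nabla u|=O(|x|^\theta)$ with $\theta<1/(p-2)$.

An expanded version is the paper [5] with Farina and Serrin. I have not been able to consult its full text, and I regard uniqueness of weak solutions as known in the whole range $p\le2$, $q\ge1$. Outside that range I know of no earlier sharp condition or counterexample.

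### Results

Let $T_k$ denote truncation at $\pm k$. Let $\Omega$ be open and $f\in L^1_{loc}(\Omega)$. A measurable, a.e. finite function $u$ is a *local renormalized solution* of $-\Delta_pu=f$ if $T_ku\in W^{1,p}_{loc}$ for all $k$, $|\nabla u|^{p-1}\in L^1_{loc}$, and
$$\int A(\nabla u)\cdot\nabla(S(u)\varphi)=\int fS(u)\varphi\tag{2}$$
for all $\varphi\in C_c^\infty(\Omega)$ and all Lipschitz $S$ with $S'$ compactly supported. Here $\nabla u=\nabla T_ku$ on $\{|u|<k\}$.

A *solution* of (1) is such a function with $u\in L^q_{loc}$ and $f=h-g(u)$. Every weak solution is a solution.

**Theorem 1.** *Let $u,v$ be solutions of (1) with data $h,\tilde h\in L^1_{loc}$ respectively, where $\tilde h\le h$. Assume one of the following.*

**(a)** *$p\le2$ and $q\ge1$.*

**(b)** *$p>2$ and $h\ge-C\big[(1+|x|)^2\omega(|x|)\big]^{p/(p-2)}$, where $\omega\ge1$ is nondecreasing and*
$$\int_1^\infty\frac{dr}{r\,\omega(r)}=\infty .$$

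**(c)** *$q<1$ and $h\ge-C(1+|x|)^{pq/(1-q)}$.*

*Then $v\le u$ a.e. In particular, (1) has at most one solution.*

The three ranges of exponents partition the set $q>p-1>0$. No upper bound on $h$ is assumed. By the symmetry $u\mapsto-u$, uniqueness also holds if $-h$ satisfies the hypothesis.

**Theorem 2.** *Conditions (b) and (c) are sharp, even for two-sided bounds.*

**(i)** *Let $p>2$, and let $\omega\ge1$ be nondecreasing with $\int_1^\infty\frac{dr}{r\omega(r)}<\infty$. There is an $h$ with $|h|\le C[(1+|x|)^2\omega(|x|)]^{p/(p-2)}$ for which (1) has a continuum of bounded $C^1$ weak solutions.*

**(ii)** *Let $q<1$ and $\sigma>pq/(1-q)$. There is an $h$ with $|h|\le C(1+|x|)^\sigma$ for which (1) has a continuum of weak solutions.*

Besides the two sharp thresholds, these theorems have the following new consequences.

1. If $h$ is bounded on one side, for example if $h\ge0$, uniqueness holds for all $q>p-1>0$ and all $N$.
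2. Uniqueness for all $h\in L^1_{loc}$ holds exactly when $p\le2$ and $q\ge1$.
3. In that range, uniqueness holds in the class in which [1] gives existence. Thus Brezis's theorem extends in full to $1<p<2$, $q\ge1$.

The proofs are self-contained. Case (a) combines the monotone $p$-coercivity argument of [6] with the usual truncation technique for renormalized solutions (see, e.g., [7]). Cases (b) and (c) and Theorem 2 are the main contribution. A sign condition on the datum was used to obtain comparison for $p>2$, in a different problem, in [4]. Case (c) starts from the classical device of comparing $v$ with a multiple of $u$.

## 2. Preliminaries

We write $\langle f\rangle_U$ for the mean of $f$ over $U$. We use the standard inequalities
$$\begin{aligned}|A(\xi+\eta)-A(\xi)|&\le C(|\xi|+|\eta|)^{p-2}|\eta|,\\ (A(\xi+\eta)-A(\xi))\cdot\eta&\ge c(|\xi|+|\eta|)^{p-2}|\eta|^2.\end{aligned}\tag{3}$$
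They also apply to $g$ and $A^{-1}$, with $p$ replaced by $q+1$ and $p'=p/(p-1)$ respectively.

Fix $\beta\in(0,1)$ so small that
$$\gamma:=(1+\beta)(p-1)<q,\qquad(1+\beta)(p-q)\le1,$$
and put $\nu=1-\gamma/q\in(0,1)$. For $s\ge1$ define
$$\Phi(t)=\Phi_s(t)=\exp(-st^{-\beta}/\beta)\quad(t>0),\qquad\Phi(t)=0\quad(t\le0).$$
This function is smooth and nondecreasing, with $0\le\Phi\le1$ and $\Phi_s=\Phi_1^s$. For $t>0$ we have $\Phi'=\Phi/\ell$, where $\ell(t)=t^{1+\beta}/s$.

### Test functions

Taking $S=T_k/k$ in (2) and using dominated convergence gives, for compact $K$,
$$\frac1k\int_{K\cap\{|u|<k\}}|\nabla u|^p\to0\qquad(k\to\infty).\tag{4}$$
Summing over dyadic levels shows that $|\nabla u|^p(1+|u|)^{-1-\beta}\in L^1_{loc}$.

**Lemma 3.** *Let $-\Delta_pu=f_1$ and $-\Delta_pv=f_2$ in $\Omega$ in the sense of (2). Put $S_k(t)=\min\{1,(2-|t|/k)_+\}$ and $\eta_k=S_k(u)S_k(v)$. Let $\psi=B(u,v)\varphi$, where $B\in C^1(\mathbb R^2)$ is bounded and $\varphi$ is Lipschitz with compact support. Then*
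$$\int\eta_kA(\nabla u)\cdot\nabla\psi\to\int f_1\psi,$$
*and likewise for $v$.*

*Proof.* For $S=S_k$, identity (2) extends by mollification to compactly supported test functions in $W^{1,p}\cap L^\infty$. Using the test function $S_{2k}(u)S_k(v)\psi$ gives $\int A(\nabla u)\cdot\nabla(\eta_k\psi)=\int f_1\eta_k\psi$. The term containing $\nabla\eta_k$ is bounded by
$$\frac Ck\int_{\operatorname{supp}\varphi\cap\{|u|,|v|<2k\}}(|\nabla u|^p+|\nabla v|^p),$$
which tends to $0$ by (4). Finally, $\eta_k\uparrow1$. ∎

Let $w=v-u-\text{const}$, $E=A(\nabla v)-A(\nabla u)$ and $D=E\cdot\nabla w\ge0$. Unless another argument is shown, $\Phi$ and $\ell$ are evaluated at $w$. Integrals containing $\Phi$ are taken over $\{w>0\}$. For $\varphi\ge0$, Lemma 3 and monotone convergence give
$$\int D\Phi'\varphi+\int(f_1-f_2)\Phi\varphi=-\int\Phi E\cdot\nabla\varphi,\tag{5}$$
and all three integrals are finite.

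We use the cutoff $\varphi_R=\min\{1,(2-|x|/R)_+\}^{p/\nu}$ and put $G=|\nabla\varphi_R|/\varphi_R$ on $B_{2R}$. Then $G^p\varphi_R\le CR^{-p}\varphi_R^{1-\nu}$. Hence, for locally integrable $Z\ge0$, Hölder's inequality gives the implication
$$\int Z\Phi\varphi_R\le\tau R^p\!\int Z^{1-\nu}G^p\Phi\varphi_R\quad\Longrightarrow\quad\int_{B_R}Z\Phi\le C\tau^{1/\nu}\int_{B_{2R}}\Phi.\tag{6}$$

If $p\le2$, then (3) gives $|E|^{p'}\le CD$, so $|E|G\le D/\ell+C\ell^{p-1}G^p$. Thus (5) yields
$$\int(f_1-f_2)\Phi\varphi_R\le Cs^{1-p}\int w^\gamma G^p\Phi\varphi_R\qquad(p\le2).\tag{7}$$

On $\{w>0\}$ we write
$$Y=1+w+|u|,\qquad X=(1+w)Y^{q-1}\le Y^q .$$
By (3), for $\varepsilon\in(0,1)$ and $\lambda\in[1,2]$,
$$g(\lambda u+\varepsilon+w)-g(\lambda u)\ge c_\varepsilon X.\tag{8}$$

### An iteration lemma and a lower bound

**Lemma 4.** *Let $s_k\ge1$ be nondecreasing with $\sum1/s_k=\infty$. Suppose that*
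$$\langle\Phi_{s_k}(w)\rangle_{B_{2^k}}\le\tfrac12\langle\Phi_{s_k}(w)\rangle_{B_{2^{k+1}}}$$
*for all large $k$. Then $w\le0$ a.e.*

*Proof.* Let $M_k=\langle\Phi_1(w)^{s_k}\rangle_{B_{2^k}}^{1/s_k}\le1$. Hölder's inequality gives $M_k\le2^{-1/s_k}M_{k+1}$. Iterating, we find $M_k=0$ for all large $k$. ∎

The next lemma is a Keller–Osserman estimate.

**Lemma 5.** *If $u$ solves (1) and $h\ge-H$ on $B_{R+1}$, with $H\ge1$, then $u\ge-CH^{1/q}$ on $B_R$, where $C=C(N,p,q)$.*

*Proof.* After a translation, it suffices to assume $h\ge-H$ on $B_1$ and prove the bound on $B_{1/2}$. Put $d=1-|x|^{p'}$, $a=p/(q-\gamma)$ and $V=Md^{-a}$. Then
$$A(\nabla V)=(Map')^{p-1}d^{-(a+1)(p-1)}x,\qquad aq\ge a(p-1)+p.$$
So for $M=C_1H^{1/q}$ with $C_1$ large,
$$\Delta_pV\le V^q-H,\qquad|\nabla V|^{p-1}/d\le V^q\quad\text{in }B_1.$$

Apply (5) in $B_1$ with $v=-V$, $w=v-u$ and $\varphi=\min\{1,(jd-1)_+\}$. This gives
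$$\int(g(v)-g(u))\Phi\varphi\le C\int_{\{w>0,\ 0<d<2/j\}}|E|/d .$$
On $\{w>0\}$ we have $|u|>V\ge d^{-a}\ge1$. Therefore
$$|E|/d\le|\nabla u|^{p-1}|u|^{1/a}+|u|^q\le|\nabla u|^p|u|^{-1-\beta}+2|u|^q,$$
which is integrable on that set. Letting $j\to\infty$ gives $u\ge-V$ in $B_1$. ∎

In Sections 3–5 we fix $\varepsilon\in(0,1)$. Constants may depend on $\varepsilon$ and on the fixed data. They do not depend on $R$, and they depend on $s$ only where this is indicated.

## 3. Proof of Theorem 1(a)

Let $w=v-u-\varepsilon$ and $s=1$. On $\{w>0\}$ we have $f_1-f_2\ge g(v)-g(u)\ge c_\varepsilon X$. Since $q\ge1$, we have $X\ge(1+w)^q\ge1$, so $w^\gamma\le X^{1-\nu}$. By (7) and (6),
$$\int_{B_R}\Phi\le CR^{-p/\nu}\int_{B_{2R}}\Phi.$$
Lemma 4 with $s_k=1$ gives $v\le u+\varepsilon$. Let $\varepsilon\to0$. ∎

## 4. Proof of Theorem 1(b)

For $p>2$, the estimate for $v-u$ contains the weight $|\nabla u|^{p-2}$. We control it by testing the equation for $u$ a second time, in a way that uses only the lower bound on $h$.

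Absorb the constant in (b) into $\omega$, and let $w=v-u-\varepsilon$. For $R\ge1$ put
$$H=[16R^2\omega(3R)]^{p/(p-2)},\qquad\Lambda=H^{1/(p-1)},\qquad s=K\omega(3R),$$
where $K\ge1$ will be chosen later. On $B_{2R}$ we have $h\ge-H$ and, by Lemma 5, $u\ge-CH^{1/q}$. Write $d\mu=\Phi\varphi_R\,dx$.

**Step 1: the difference of the equations.** By (3),
$$D\ge c(|\nabla u|^{p-2}|\nabla w|^2+|\nabla w|^p),\qquad|E|\le C(|\nabla u|^{p-2}|\nabla w|+|\nabla w|^{p-1}).$$
Thus (5), (8) and Young's inequality give
$$\int\Big(\frac D\ell+X\Big)d\mu\le C\int\big(\ell|\nabla u|^{p-2}G^2+w^\gamma G^p\big)d\mu.\tag{9}$$
The left side is finite.

**Step 2: a weighted gradient estimate.** Let $\theta(w)=w^{1+\beta}/(1+w^{2\beta})$. We claim that
$$\int\theta Y^{-2}|\nabla u|^pd\mu\le C\int\Big(HX+\Lambda s\frac D\ell+\Lambda wY^{p-2}G^p\Big)d\mu.\tag{10}$$

Define a decreasing $C^1$ function $b$ by
$$b(t)=(1+t)^{-1}\quad(t\ge0),\qquad b(t)=(1-t/\beta)^\beta\quad(t\le0).$$
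It satisfies $|b'|\ge\beta b/(1+|t|)$. Since $(1+\beta)/q<1/(p-1)$, we have $(1+|u|)b(u)\le C\Lambda$ on $B_{2R}$. Also $\beta<q-1$ and $\Lambda\le H$. Hence, with $b=b(u)$, on $B_{2R}\cap\{w>0\}$,
$$|b'|\ge\beta Y^{-2},\quad\frac{b^2}{|b'|}\le C\Lambda,\quad\frac{b^p}{|b'|^{p-1}}\le C\Lambda Y^{p-2},\quad(|u|^q+H)b\le CHY^{q-1}.\tag{11}$$

Put $\Psi=\theta\Phi$ and $\Psi_j=\Psi/(1+\Psi/j)$, both extended by $0$ for $w\le0$. We have $\theta\le\min\{w^{1+\beta},w,w^{1-\beta}\}$ and $0\le\theta'\le2\theta/w$. Therefore
$$\frac{(\Psi_j')^2}{\Psi_j}\le\frac{(\Psi')^2}{\Psi}\le\theta\Phi\Big(\frac2w+\frac s{w^{1+\beta}}\Big)^2\le10s\,\frac\Phi\ell.\tag{12}$$

Apply Lemma 3 to $u$ with $\psi=b(u)\Psi_j(w)\varphi_R\ge0$. This is allowed because $u$ is bounded below on $B_{2R}$. As $k\to\infty$,
$$\begin{aligned}\int\eta_k|b'||\nabla u|^p\Psi_j\varphi_R\le{}&\int(|u|^q+H)\psi\\&+\int\eta_kb|\nabla u|^{p-1}\big(\Psi_j'|\nabla w|+\Psi_jG\big)\varphi_R+o(1).\end{aligned}$$
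By Young's inequality, the last integrand is at most $\eta_k\varphi_R$ times
$$\frac12|b'||\nabla u|^p\Psi_j+C\frac{b^2}{|b'|}\frac{(\Psi_j')^2}{\Psi_j}D+C\frac{b^p}{|b'|^{p-1}}\Psi_jG^p.$$
The first term has finite integral because of the factor $\eta_k$, so it can be absorbed on the left. Now use (11), (12) and $\theta\le w$, and let $k\to\infty$ and then $j\to\infty$. This proves (10).

**Step 3: conclusion.** For $\delta\in(0,1)$, Young's inequality gives
$$\ell|\nabla u|^{p-2}G^2\le\frac\delta H\theta Y^{-2}|\nabla u|^p+C_\delta H^{\frac{p-2}2}Y^{p-2}\theta^{-\frac{p-2}2}\ell^{\frac p2}G^p.$$
Here
$$Y^{p-2}\theta^{-\frac{p-2}2}\ell^{\frac p2}=s^{-\frac p2}Y^{p-2}w^{1+\beta}(1+w^{2\beta})^{\frac{p-2}2}\le Cs^{-\frac p2}(1+w)Y^{\gamma-1}.$$
The quantities $w^\gamma$ and $wY^{p-2}$ are also at most $(1+w)Y^{\gamma-1}$. Moreover,
$$(1+w)Y^{\gamma-1}=XY^{-q\nu}\le X^{1-\nu},\qquad H^{\frac{p-2}2}s^{-\frac p2}=4^pK^{-\frac p2}R^p.$$
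Inserting these bounds and (10) into (9), we obtain
$$\int\Big(\frac D\ell+X\Big)d\mu\le C\delta\int\Big(X+\frac{\Lambda s}H\frac D\ell\Big)d\mu+C_\delta\big(K^{-p/2}R^p+1\big)\int X^{1-\nu}G^pd\mu,$$
with constants independent of $K$.

Fix $\delta$ with $C\delta\le\frac12$. Since $p>2$,
$$\Lambda s/H\le KH^{\frac1{p-1}-\frac2p}\le1\qquad\text{for }R\ge R_0(K).$$
For such $R$ the first term on the right is absorbed. Since $X\ge1$, (6) gives
$$\int_{B_R}\Phi_s(w)\le C\big(K^{-p/2}+R^{-p}\big)^{1/\nu}\int_{B_{2R}}\Phi_s(w).$$
Choose $K$ so that the factor on the right is at most $2^{-N-1}$ for all large $R$. The numbers $s_k=K\omega(3\cdot2^k)$ are nondecreasing, and $\sum1/s_k=\infty$ by the hypothesis on $\omega$. Lemma 4 gives $v\le u+\varepsilon$. Let $\varepsilon\to0$. ∎

## 5. Proof of Theorem 1(c)

Here $p-1<q<1$, so $p<2$. By Lemma 5 there is $C_0\ge1$ such that, with $L_R=C_0R^{p/(1-q)}$,
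$$h\ge-L_R^q,\qquad u\ge-L_R\qquad\text{on }B_{2R},\quad R\ge1.$$
For $s\ge1/\varepsilon$ put
$$\kappa=\frac1{sL_R},\qquad\lambda=1+\kappa,\qquad w_R=v-\lambda u-\varepsilon.$$
We apply (7) to the pair $\lambda u$, $v$, for which $f_1=\lambda^{p-1}(h-g(u))$ and $f_2=\tilde h-g(v)$. Set
$$\Xi(t)=t_+^\gamma\Phi_s(t),\qquad I(R)=\langle\Xi(w_R)\rangle_{B_R}.$$

**Step 1: absorption.** Let $w=w_R$ and $L=L_R$. We claim that for $s\ge s_0$, with $s_0$ independent of $R$,
$$f_1-f_2\ge c\,(X+\kappa|u|^q)\quad\text{on }B_{2R}\cap\{w>0\}.\tag{13}$$
By (8) and $0\le\lambda^{p-1}-1\le\kappa$,
$$f_1-f_2\ge c_\varepsilon X+(\lambda^q-\lambda^{p-1})g(u)-\kappa L^q.$$
Also $c_1\kappa\le\lambda^q-\lambda^{p-1}\le\kappa$ for some $c_1>0$. Fix $K\ge1$ with $c_1K^q\ge2$.

If $u\ge KL$, the last two terms sum to at least $c_1\kappa u^q/2$. Otherwise $|u|\le KL$. In that case $X\ge(1+|u|)^{q-1}\ge cL^{q-1}$, so $\kappa(|u|^q+L^q)\le CX/s$. In both cases (13) follows for large $s$.

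**Step 2: $I$ is bounded.** Distinguishing whether or not $|u|\ge(1+w)/\kappa$, we find
$$X+\kappa|u|^q\ge c\kappa^{1-q}w^q=c(s)R^{-p}w^q.$$
Now (7), (13) and (6) with $Z=w_+^q$ give $\int_{B_R}w^q\Phi\le C(s)R^N$. Since $\gamma<q$, it follows that $\sup_{R\ge1}I(R)<\infty$ for each fixed $s\ge s_0$.

**Step 3: a recursion.** Now let $w=w_{2R}$, and define $X$ and $Y$ with this $w$. Use (13) at scale $2R$, and (7) with the cutoff $\varphi_R$. This gives
$$\int_{B_R}X\Phi(w)\le Cs^{1-p}R^{-p}\int_{B_{2R}}\Xi(w).\tag{14}$$
We have
$$w_R=w-\frac{c_2u}{sL_R},\qquad c_2=1-2^{-p/(1-q)}\in[\tfrac12,1].$$
In particular $w_R\le w+1/s$ on $B_R$. Note that $\log\Phi$ is concave on $(0,\infty)$, with derivative $st^{-1-\beta}$. Given $T\ge1$, split $B_R$ into three sets.

- Where $w\le\varepsilon$, we have $\Xi(w_R)\le\Xi(2\varepsilon)$.

- Where $w>\varepsilon$ and $u\ge TL_Rw^{1+\beta}$, we have $w_R\le w-Tw^{1+\beta}/(2s)$. Concavity gives $\Xi(w_R)\le e^{-T/2}\Xi(w)$.

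- Where $w>\varepsilon$ and $u<TL_Rw^{1+\beta}$, concavity gives $\Xi(w_R)\le2^\gamma\exp(\varepsilon^{-1-\beta})\,\Xi(w)$. On this set $Y\le2TL_R(1+w)^{1+\beta}$. Since $(1+\beta)(p-q)\le1$,
$$X\ge(2TL_R)^{q-1}(1+w)^{1-(1+\beta)(1-q)}\ge cT^{q-1}R^{-p}w^\gamma.$$
Hence $\Xi(w_R)\le CT^{1-q}R^pX\Phi(w)$ there.

Integrating and using (14), we get
$$I(R)\le\Xi(2\varepsilon)+2^N\big(e^{-T/2}+CT^{1-q}s^{1-p}\big)I(2R).$$
Fix $T$ with $2^Ne^{-T/2}\le\frac14$. Then for all large $s$ and all $R\ge1$ we have $I(R)\le\Xi(2\varepsilon)+\frac12I(2R)$. By Step 2 this implies $I(R)\le2\Xi(2\varepsilon)$. Consequently
$$\frac{|B_R\cap\{w_R>3\varepsilon\}|}{|B_R|}\le2\Big(\frac{\Phi_1(2\varepsilon)}{\Phi_1(3\varepsilon)}\Big)^s.$$
Fix $R$ and let $s\to\infty$. The right side tends to $0$, and $w_R\to v-u-\varepsilon$ a.e. By Fatou's lemma, $v\le u+4\varepsilon$ a.e. in $B_R$. Since $R$ and $\varepsilon$ are arbitrary, Theorem 1 is proved. ∎

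## 6. Proof of Theorem 2(i)

We construct solutions depending only on $t=x_1$. The function
$$U(t)=\int_0^tA^{-1}(\sin2\pi r)\,dr$$
is even, $1$-periodic and $C^1$. For integers $j\ge0$ put
$$n_j=\big\lceil((1+j)^2\omega(j))^{1/(p-2)}\big\rceil,\qquad u(t)=U(n_jt)\quad\text{for }j\le|t|\le j+1.$$
Both $u$ and $u'$ vanish at the integers. So $u$ is bounded and $C^1$, and $A(u')=n_j^{p-1}\sin(2\pi n_jt)$ is locally Lipschitz.

Define $h=-(A(u'))'+g(u)$. Then $|h|\le Cn_j^p$ for $j\le|t|\le j+1$, which implies the required bound. Since $|\sin2\pi t|^{-(p-2)/(p-1)}$ is locally integrable,
$$\int_0^\infty t|u'|^{2-p}dt\le C\sum_j(1+j)n_j^{2-p}\le C\sum_j\frac1{(1+j)\omega(j)}<\infty.\tag{15}$$

For $a>0$ consider the system
$$w'=A^{-1}(A(u')+F)-u',\qquad F'=g(u+T_1w)-g(u),\qquad w(0)=a,\quad F(0)=0.$$
The right sides are continuous and $F'$ is bounded, so Peano's theorem gives a solution on $[0,\infty)$. As long as $w>0$, the function $F$ increases and $w'\ge0$. Hence $w\ge a$ and $w$ is nondecreasing throughout.

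Since $q>1$, the function $g$ is locally Lipschitz, so $0\le F(t)\le Ctw(t)$. By (3) for $A^{-1}$,
$$w'\le C|u'|^{2-p}F\le Ct|u'|^{2-p}w\quad\text{a.e.}$$
By (15) and Gronwall's lemma, $w\le Ca$ with $C$ independent of $a$. For small $a$ we therefore have $T_1w=w$.

Extend $w$ evenly and $F$ oddly. Then $v=u+w$ is bounded and $C^1$, and $A(v')=A(u')+F$. Thus $-(A(v'))'+g(v)=h$. Different small values of $a$ give different solutions. ∎

## 7. Proof of Theorem 2(ii)

It suffices to work in $\mathbb R^2$, with coordinates $(x,y)$, and then add dummy variables. We construct a staircase function $u$ whose consecutive plateaus interlock like two combs. The other solutions are then found by minimizing an energy relative to $u$.

Put $\alpha=\sigma+p$. Then $\alpha(2-p)>\alpha(1-q)>p$. Choose $\rho\in(p-1,1)$ with $\alpha(1-q)>1+\rho$. Set
$$R_k=8^k,\qquad n_k=\lfloor R_{k-1}^\rho\rfloor,\qquad\delta_k=\frac1{4\big\lceil R_k^{\alpha(2-p)/p-1}\big\rceil}.$$
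Thus $n_k$ is an integer multiple of $4\delta_k$, and
$$\delta_k^pR_k^{\alpha(2-p)}\asymp R_k^p.\tag{16}$$

**Step 1: the first solution.** Let $\chi$ be the smooth function with $\chi=0$ on $(-\infty,0]$, $\chi=1$ on $[1,\infty)$, and $\chi'=ce^{-1/(t(1-t))}$ on $(0,1)$. Since $1<p<2$, we have $|\chi''|\le C(\chi')^{2-p}$.

Let $\vartheta$ be the $4$-periodic function equal to $\chi(t-1)-\chi(t-3)$ on $[0,4]$. Put $b_k(y)=\vartheta(y/\delta_k)$ for $0\le y\le n_k$, and $b_k=0$ elsewhere. Define the smooth functions
$$P=\alpha\log8\sum_{k\ge k_0}\chi\Big(\frac x{R_k}-2-2b_k(y)\Big),\qquad Q=\chi\big(x_+^\rho-\sqrt{1+y^2}\big),\qquad u=e^{P+Q}.$$
Here $k_0$ is so large that $Q=1$ on $[5R_{k-1},\infty)\times[0,n_k]$ for all $k\ge k_0$.

The $k$-th summand equals $0$ for $x\le2R_k$ and $1$ for $x\ge5R_k$. Hence $u\ge1$ and $u\asymp(1+x_+)^\alpha$. Also $P_x,Q_x\ge0$, and $P_y=0$ wherever $\nabla Q\ne0$. So $\nabla P\cdot\nabla Q\ge0$, and
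$$|\nabla\log u|\ge\max\{|\nabla P|,|\nabla Q|\}.\tag{17}$$

Say that $f$ has *size* $M$ at a point if $|\nabla f|^p\le M$ and $|D^2f|\le M|\nabla f|^{2-p}$ there. By the chain rule, $\chi(f)$ then has size $CM$. Consequently $b_k$, the function $x/R_k-2-2b_k$, and the $k$-th summand of $P$ all have size $C\delta_k^{-p}$.

Where $x_+^\rho-\sqrt{1+y^2}$ lies in $[0,1]$, we have $x\ge1$. There this function has bounded first and second derivatives, and its gradient is bounded away from zero. So $Q$ has size $C$.

By (16) and (17), $\log u$ has size $M=C(1+x_+)^{\alpha(2-p)-p}$. Therefore
$$|D^2u|\le2Mu^{p-1}|\nabla u|^{2-p}\le C(1+x_+)^\sigma|\nabla u|^{2-p}.$$
The derivatives of $(\epsilon+|\nabla u|^2)^{(p-2)/2}\nabla u$ are thus bounded by $C(1+x_+)^\sigma$, uniformly in $\epsilon>0$. Letting $\epsilon\to0$, we see that $A(\nabla u)$ is locally Lipschitz with the same bound on its derivatives. Since $\alpha q<\sigma$, the function
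$$h:=-\Delta_pu+u^q$$
satisfies $|h|\le C(1+x_+)^\sigma$.

**Step 2: the relative energy.** For $w\in W^{1,p}_{loc}(\mathbb R^2)$ put
$$e(w)=\tfrac1p|\nabla u+\nabla w|^p-\tfrac1p|\nabla u|^p-A(\nabla u)\cdot\nabla w,$$
$$J(w)=\int_{\mathbb R^2}\Big(e(w)+\int_0^w\big(g(u+r)-g(u)\big)dr\Big).$$
Both terms are nonnegative and convex in $w$. By (3), $e(w)\asymp(|\nabla u|+|\nabla w|)^{p-2}|\nabla w|^2$. Hence
$$|\nabla w|\le C\big(e(w)^{1/p}+|\nabla u|^{1-p/2}e(w)^{1/2}\big).\tag{18}$$
For $t\in[0,1]$, (17) gives $e(tQ)\le Cu^{p-2}|\nabla Q|^p$. Since $u^{p-2}\le u^{q-1}$,
$$J(tQ)\le C\int_{\{Q>0\}}u^{q-1}\le C\int_1^\infty x^{\rho-\alpha(1-q)}dx<\infty.\tag{19}$$

**Step 3: functions of finite energy have a limit along the plateaus.** For $k\ge k_0$ let
$$\Pi_k=[5R_{k-1},2R_k]\times[0,n_k],\qquad m_k(w)=\langle w\rangle_{\Pi_k}.$$
We claim that
$$|m_{k+1}(w)-m_k(w)|\le C\big(R_k^{p-1-\rho}J(w)\big)^{1/p}+C\big(R_k^{p-1-\rho}J(w)\big)^{1/2}.\tag{20}$$

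Write $R,n,\delta$ for $R_k,n_k,\delta_k$. Let $I_0$ be the union of the intervals $[4i\delta,(4i+1)\delta]$ with $0\le i<n/(4\delta)$, and let $I_1=I_0+2\delta$. Then $b_k=0$ on $I_0$ and $b_k=1$ on $I_1$. So $\nabla u=0$ on
$$W=\Pi_k\cup([R,4R]\times I_1)\cup([3R,6R]\times I_0)\cup\Pi_{k+1},$$
and $|W|\le CRn$. Consider the four sets
$$U_1=[R,2R]\times I_1,\quad U_2=[3R,4R]\times I_1,\quad U_3=[3R,4R]\times I_0,\quad U_4=[5R,6R]\times I_0.$$
Each has measure $Rn/4$. Moreover $U_1\subset\Pi_k$ and $U_4\subset\Pi_{k+1}$.

We compare the means of $w$ along the chain $\Pi_k,U_1,U_2,U_3,U_4,\Pi_{k+1}$.

- For the first and last links, use the $L^1$ Poincaré inequality on a rectangle of diameter at most $CR$.
- From $U_1$ to $U_2$ and from $U_3$ to $U_4$, integrate along horizontal segments. These segments lie in $W$.
- From $U_2$ to $U_3$, integrate along vertical segments of length $2\delta$.

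The result is
$$|m_{k+1}-m_k|\le\frac Cn\int_W|\nabla w|+\frac{C\delta}{Rn}\int_{[3R,4R]\times[0,n]}|\nabla w|.$$
On the last rectangle, $|\nabla u|\le CR^\alpha/\delta$. By (18) and Hölder's inequality,
$$|m_{k+1}-m_k|\le C\Big(\frac{R^pJ(w)}{Rn}\Big)^{1/p}+C\Big(\frac{\delta^pR^{\alpha(2-p)}J(w)}{Rn}\Big)^{1/2}.$$
Now (16) and $n\asymp R^\rho$ give (20). Since $\rho>p-1$, the sequence $m_k(w)$ converges, uniformly on each sublevel set of $J$.

**Step 4: minimization.** For $t\in[0,1]$ let
$$\mathcal K_t=\{w\in W^{1,p}_{loc}:\ J(w)<\infty,\ \lim_km_k(w)=t\}.$$
By (19), $tQ\in\mathcal K_t$.

On each compact set, the integrand of $J$ is at least $c(|\nabla w|^p+|w|^{q+1})-C$, and $q+1>p$. So a minimizing sequence for $J$ in $\mathcal K_t$ has a subsequence converging weakly in $W^{1,p}_{loc}$ to some $w_t$. By convexity, $J(w_t)\le\inf_{\mathcal K_t}J$. Each $m_k$ is weakly continuous, so the uniform convergence in Step 3 gives $w_t\in\mathcal K_t$.

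The class $\mathcal K_t$ is invariant under adding functions in $C_c^\infty$. Hence the minimizer satisfies
$$\int\big(A(\nabla u+\nabla w_t)-A(\nabla u)\big)\cdot\nabla\varphi+\int\big(g(u+w_t)-g(u)\big)\varphi=0\qquad(\varphi\in C_c^\infty).$$
Thus $u+w_t$ is a weak solution of (1). These solutions are distinct, because $m_k(w_t)\to t$. ∎
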